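\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\d}{\mathrm{d}}

\title{A short proof of the Osgood criterion\\ for stochastic heat equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $b$ be nonnegative, locally Lipschitz, and nondecreasing on $(0,\infty)$. For the equation
\[
\partial_t u=\Delta u+b(u)+\sigma\dot W,
\]
Foondun and Nualart proved that the Osgood condition $\int^\infty \d r/b(r)<\infty$ is necessary for blow-up on an interval and rules out global solutions on the line. We give a short, self-contained proof. The blow-up argument bounds the time that a Brownian path spends where the stochastic term is large, and it needs no information on the sample paths of that term. The same argument excludes local solutions on the line and gives blow-up on the interval without convexity of $b$. It also covers the fractional Laplacian with colored noise.

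\medskip\noindent
\emph{AMS subject classifications:} Primary 60H15, Secondary 35B44.
\end{abstract}

\section{Introduction and main results}

For a positive function $b$, the solution of $y'=b(y)$ with $y(0)=a$ reaches infinity at time
\[
I(a):=\int_a^\infty\frac{\d r}{b(r)}.
\]
With the convention $1/0=\infty$, the \emph{Osgood condition} is the requirement that
\begin{equation}\label{osgood}
I(a)<\infty\quad\text{for some }a>0.
\end{equation}
Diffusion can prevent this explosion. For instance, $\partial_tu=\Delta u+u^{1+\eta}$ has small positive global solutions on $\R^d$ when $\eta>2/d$; see \cite{Fujita}. Additive noise destroys such solutions. The model in question is
\begin{equation}\label{she}
\left|\begin{aligned}
\partial_t u(t,x)&=\Delta u(t,x)+b(u(t,x))+\sigma\dot W(t,x),\qquad t>0,\ x\in D,\\
u(0,x)&=u_0(x),
\end{aligned}\right.
\end{equation}
with a constant $\sigma>0$ and space-time white noise $\dot W$. The domain $D$ is either $(0,1)$, with zero boundary values, or $\R$.

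On the interval, Fern\'andez Bonder and Groisman \cite{BG} proved almost sure blow-up for nonnegative convex $b$ satisfying \eqref{osgood}. They project onto the first eigenfunction and apply Feller's test. Foondun and Nualart \cite{FN} proved that \eqref{osgood} is necessary on the interval, and that it excludes global solutions on the line. For the second result they adapt a comparison argument of Le\'on and Villa \cite{LV}, which requires the stochastic term to be large on a whole space-time rectangle. They find such rectangles by identifying that term as a bifractional Brownian motion in time, and combining its law of the iterated logarithm with increment bounds and a form of Garsia's lemma.

Later, Foondun, Khoshnevisan and Nualart \cite{FKN} showed that blow-up on the line is instantaneous, even for a multiplicative coefficient bounded away from zero and infinity. They too find rectangles, using Garsia's lemma and Malliavin calculus. Joseph and Ovhal \cite{JO} treat unbounded coefficients vanishing at zero, by means of level-crossing estimates and a comparison theorem.

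The purpose of this paper is to prove the theorems of \cite{FN} without looking for rectangles. The hypotheses are those of \cite{FN}.

\begin{assumption}\label{A}
The drift $b:\R\to[0,\infty)$ is locally Lipschitz, and its restriction to $(0,\infty)$ is nondecreasing. The function $u_0\ge0$ is continuous, and it is bounded if $D$ is bounded.
\end{assumption}

Let $p(t,x,y)$ be the heat kernel of $D$, and put
\[
\G f(t,x):=\int_0^t\!\!\int_D p(t-s,x,y)f(s,y)\,\d y\,\d s,\qquad
g(t,x):=\sigma\int_0^t\!\!\int_D p(t-s,x,y)\,W(\d y\,\d s).
\]
We fix a jointly measurable version of $g$.

\begin{definition}\label{def}
For a given realization of the noise, a solution up to time $T$ is a Borel function $u:(0,T)\times D\to\R$ such that, for almost every $(t,x)$,
\begin{equation}\label{mild}
u(t,x)=\int_Dp(t,x,y)u_0(y)\,\d y+\G[b(u)](t,x)+g(t,x).
\end{equation}
It is global if $T=\infty$.
\end{definition}

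By Fubini's theorem, almost every path of a random field solution in the sense of \cite{FN} is a solution in this sense up to its lifetime.

On the interval, blow-up has its usual meaning. There $g$ can be taken continuous on $[0,\infty)\times[0,1]$; see \cite[Chapter 3]{Walsh}. Truncating $b$ gives a unique maximal solution with lifetime $\tau$. This solution satisfies \eqref{mild} everywhere and is bounded on $(0,t]\times D$ for each $t<\tau$. If $\tau<\infty$, it is unbounded on $(0,\tau)\times D$, and we say that it blows up.

\begin{theorem}\label{interval}
Let $D=(0,1)$. Under Assumption \ref{A}, if $\P(\tau<\infty)>0$, then \eqref{osgood} holds. Conversely, \eqref{osgood} implies that $\tau<\infty$ almost surely.
\end{theorem}

\begin{theorem}\label{line}
Let $D=\R$. Under Assumption \ref{A} and condition \eqref{osgood}, almost surely there is no $T>0$ for which \eqref{she} has a solution up to time $T$. In particular, it almost surely has no global solution.
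\end{theorem}

These contain Theorems 1.3 and 1.4 of \cite{FN}. The converse in Theorem \ref{interval} is the conclusion of \cite{BG} with monotonicity in place of convexity. The absence of local solutions is known from \cite{FKN} when $b$ is positive and nondecreasing on all of $\R$ and $u_0$ is bounded.

Both blow-up statements come from one inequality. If a solution exists, then
\begin{equation}\label{key}
\G\one_{\{g\ge a\}}\le 4I(a).
\end{equation}
Under \eqref{osgood}, the right side tends to zero as $a\to\infty$. The left side is an integral, so Fubini's theorem lets us study $g$ one point at a time. Conditioning on a single Gaussian variable then shows that its supremum does not tend to zero.

Several ideas come from elsewhere. Up to the constant, \eqref{key} is a space-time case of an inequality of Grigor'yan and Verbitsky \cite[Theorem 1.1]{GV}, which they prove by iterating a maximum principle; see also \cite{BC} for powers. We derive it directly from Markov's inequality. That a large stochastic term sets off the explosion of the ordinary differential equation is the principle behind \cite{LV,FN}. The use of distant regions of space was suggested by Khoshnevisan, as reported in \cite{FN}, and carried out in \cite{FKN}. The last step of Lemma \ref{gauss} is R\'enyi's argument for mixing events \cite{Renyi}. Our proof of necessity is the pathwise bound of \cite{FN} in shortened form. The main simplification is in the proof of blow-up.

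The argument applies equally to
\begin{equation}\label{frac}
\partial_tu=-(-\Delta)^{\alpha/2}u+b(u)+\sigma\dot F,\qquad
\E[\dot F(t,x)\dot F(s,y)]=\delta_0(t-s)|x-y|^{-\beta},
\end{equation}
where $\dot F$ is centered Gaussian, $0<\alpha\le2$ and $0<\beta<\min(\alpha,d)$. Now $D$ is either the open unit ball $B\subset\R^d$, with $u=0$ outside $B$, or $\R^d$. Solutions are defined as before, with $F$ in place of $W$ and with $p$ the fractional heat kernel of $D$. The next statement contains Theorems 1.5 and 1.8 of \cite{FN}.

\begin{theorem}\label{general}
For equation \eqref{frac}, Theorem \ref{interval} holds with $D=B$ and Theorem \ref{line} holds with $D=\R^d$.
\end{theorem}

Section 2 contains two lemmas, from which Section 3 deduces Theorems \ref{interval} and \ref{line}. The remaining sections are extensions: Section 4 proves Theorem \ref{general}, and Section 5 treats multiplicative noise.

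\section{Preliminary lemmas}

\subsection{The Osgood condition for integral inequalities}

No noise appears in this subsection. The kernel $p$ is the transition density of a Markov process $X$, killed when it leaves $D$. This is a Brownian motion for \eqref{she} and a stable process for \eqref{frac}. Write $\mathbf P_x$ and $\mathbf E_x$ for its law and expectation when started at $x$. If functions of $X_s$ are given the value zero after killing, then
\[
\G f(t,x)=\mathbf E_x\int_0^tf(t-s,X_s)\,\d s .
\]

\begin{lemma}\label{occupation}
Let $b$ be as in Assumption \ref{A}, and let $a>0$ satisfy $b(a)>0$. Let $u$ and $g$ be real Borel functions on $(0,T)\times D$, put $v:=\G[b(u)]$, and suppose that $u\ge g+v$ almost everywhere. Then \eqref{key} holds at every point $(t,x)$ where $v$ is finite.
\end{lemma}

\begin{proof}
Put $f:=b(u)$, $Z_s:=(t-s,X_s)$ and $J_s:=\int_s^tf(Z_r)\,\d r$. Since $\mathbf E_xJ_0=v(t,x)$, the variable $J_0$ is almost surely finite. The substitution $r=a+J_s/2$ gives
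\begin{equation}\label{subst}
\int_0^t\frac{f(Z_s)}{b(a+J_s/2)}\,\d s=2\int_a^{a+J_0/2}\frac{\d r}{b(r)}\le2I(a).
\end{equation}
By the Markov property, $\mathbf E_x[J_s\mid X_s]=v(Z_s)$. By Markov's inequality, the event $\{J_s\le2v(Z_s)\}$ therefore has conditional probability at least $1/2$ given $X_s$. If this event occurs and $g(Z_s)\ge a$, then
\[
u(Z_s)\ge a+v(Z_s)\ge a+J_s/2,
\]
so the integrand on the left of \eqref{subst} is at least $1$. (The null set on which $u\ge g+v$ fails can be ignored, because $X_s$ has a density.) Taking expectations in \eqref{subst}, we get
\[
\frac12\int_0^t\mathbf P_x\bigl(g(Z_s)\ge a\bigr)\,\d s\le2I(a),
\]
which is \eqref{key}.
\end{proof}

Since $u_0\ge0$, every solution of \eqref{mild} satisfies the hypothesis of the lemma, and $v$ is finite wherever \eqref{mild} holds. Under \eqref{osgood}, $b(a)>0$ for all large $a$, and $I(a)\to0$ as $a\to\infty$.

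\subsection{Large values of Gaussian fields}

\begin{lemma}\label{gauss}
Let $(Q,m)$ be a finite measure space. For $n\ge1$, let $g_n$ be a jointly measurable random field on $Q$ and let $\xi_n$ be a standard normal variable. Suppose that all these variables form a centered Gaussian family, and that
\begin{itemize}
\item[\rm(i)] $\E[g_n(z)^2]\le C$ for all $n$ and $z$;
\item[\rm(ii)] $h(z):=\E[\xi_ng_n(z)]$ is strictly positive and does not depend on $n$;
\item[\rm(iii)] $\E[\xi_n\xi_k]\to0$ as $n\to\infty$, for each $k$.
\end{itemize}
Then, almost surely, $\sup_n m\{g_n\ge a\}=m(Q)$ for every $a$.
\end{lemma}

\begin{proof}
Fix $a$ and $\varepsilon>0$, and let $A$ be the event that $m\{g_n<a\}\ge\varepsilon$ for all $n$. It suffices to show that $\P(A)=0$, since countably many pairs $(a,\varepsilon)$ are enough.

Let $\Lambda_n:=\{\xi_n\ge\lambda\}$. The variable $g_n(z)-h(z)\xi_n$ is independent of $\xi_n$ and has variance at most $C$. By Fubini's theorem and Chebyshev's inequality,
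\[
\varepsilon\,\P(A\mid\Lambda_n)\le\int_Q\P\bigl(g_n(z)<a\mid\Lambda_n\bigr)\,m(\d z)
\le\int_Q\min\Bigl\{1,\frac{C}{(\lambda h(z)-a)_+^2}\Bigr\}\,m(\d z).
\]
The last integral does not depend on $n$, and it tends to $0$ as $\lambda\to\infty$ by dominated convergence. So we only need to know that $\P(A\mid\Lambda_n)\to\P(A)$ for each fixed $\lambda$.

Put $e_n:=\one_{\Lambda_n}-\P(\Lambda_n)$. By (iii), $(\xi_n,\xi_k)$ converges in law to an independent pair, so $\E[e_ne_k]\to0$ for each $k$. As $|e_n|\le1$, it follows that $\E[e_nY]\to0$ for all $Y$ in the closed span of the $e_k$ in $L^2(\P)$. By orthogonal projection, the same is true for all $Y\in L^2(\P)$. Take $Y=\one_A$ and divide by $\P(\Lambda_n)=\P(\Lambda_1)$.
\end{proof}

\section{Proofs of Theorems \ref{interval} and \ref{line}}

We apply Lemma \ref{gauss} to translates of $g$, in time on the interval and in space on the line. In both cases the $\xi_n$ are independent, so (iii) is automatic.

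\begin{proof}[Proof of Theorem \ref{interval}]
\emph{Necessity.} Take a realization with $\tau<\infty$, and set
\[
M:=\|u_0\|_\infty+\sup_{(0,\tau)\times D}|g|,\qquad c:=1+\max_{[-M,0]}b,\qquad U(t):=\sup_{(0,t]\times D}|u|.
\]
By \eqref{mild}, $u\ge-M$, and hence $b(u(s,y))\le c+b(U(s))$. Since $p$ has mass at most one, \eqref{mild} now gives
\[
U(t)\le w(t):=M+\int_0^t\bigl(c+b(U(s))\bigr)\,\d s,\qquad t<\tau.
\]
Thus $w'\le c+b(w)$ almost everywhere, and $w(t)\to\infty$ as $t\uparrow\tau$. Therefore
\[
\int_M^\infty\frac{\d r}{c+b(r)}\le\tau<\infty.
\]
By monotonicity this forces $b(r)\to\infty$. So $c+b(r)\le2b(r)$ for large $r$, and \eqref{osgood} follows.

\emph{Sufficiency.} Fix $x\in D$. On $Q:=(0,1)\times D$ take
\[
m(\d s\,\d y):=p(1-s,x,y)\,\d y\,\d s,\qquad g_n(s,y):=g(n+s,y),\qquad\xi_n:=W\bigl((n,n+1)\times D\bigr).
\]
Condition (i) follows from the sine expansion of $p$:
\[
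\E[g(t,y)^2]=\sigma^2\int_0^tp(2r,y,y)\,\d r\le\sigma^2\sum_{k\ge1}(k\pi)^{-2}.
\]
Condition (ii) holds with $h=\sigma\,\G1>0$. Choose $a$ so large that $b(a)>0$ and $4I(a)<m(Q)$. On $\{\tau=\infty\}$, Lemma \ref{occupation} gives
\[
\sup_nm\{g_n\ge a\}\le\sup_n\G\one_{\{g\ge a\}}(n+1,x)\le4I(a)<m(Q).
\]
By Lemma \ref{gauss}, this has probability zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{line}]
Fix $t>0$. On $Q:=(0,t)\times\R$ take
\[
m(\d s\,\d y):=p(t-s,0,y)\,\d y\,\d s,\quad g_n(s,y):=g(s,y+n),\quad\xi_n:=t^{-1/2}\,W\bigl((0,t)\times(n,n+1)\bigr).
\]
Condition (i) holds because $\E[g(s,y)^2]=\sigma^2\sqrt{s/(2\pi)}$, and (ii) holds with $h=\sigma t^{-1/2}\,\G\one_{(0,t)\times(0,1)}>0$. Since $m(Q)=t$, Lemma \ref{gauss} shows that almost surely
\begin{equation}\label{full}
\sup_n\G\one_{\{g\ge a\}}(t,n)=t\qquad\text{for all $a$ and all rational $t>0$.}
\end{equation}

Suppose that a realization satisfying \eqref{full} admits a solution up to some time $T>0$. For all large $a$, Lemma \ref{occupation} gives \eqref{key} almost everywhere on $(0,T)\times\R$. The left side of \eqref{key} is the space-time convolution of a bounded function with the integrable kernel $p(r,0,z)\one_{\{0<r<T\}}$. It is therefore continuous, and \eqref{key} holds everywhere on $(0,T)\times\R$. By \eqref{full}, $t\le4I(a)$ for every rational $t\in(0,T)$. Letting $a\to\infty$ gives a contradiction.
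\end{proof}

\section{Extension to the fractional Laplacian and colored noise}

\begin{proof}[Proof of Theorem \ref{general}]
Lemma \ref{occupation} already covers this case. To repeat Section 3, we must check (i)--(iii), and check that $g$ is bounded on $(0,T)\times B$ when $D=B$.

\emph{Condition} (i). By scaling, the free stable density at time $r$ is at most $Cr^{-d/\alpha}$, and it dominates the killed one. Splitting the $z'$-integral at $|z-z'|=r^{1/\alpha}$, we obtain
\begin{equation}\label{energy}
\iint p(r,y,z)\,p(r,y,z')\,|z-z'|^{-\beta}\,\d z'\,\d z\le Cr^{-\beta/\alpha}\int_Dp(r,y,z)\,\d z .
\end{equation}
The variance of $g(t,y)$ is $\sigma^2$ times the integral of the left side over $r\in(0,t)$. It is thus at most $Ct^{1-\beta/\alpha}$, which suffices on $\R^d$. On $B$, the last integral in \eqref{energy} is a survival probability. It is at most $\theta^{\lfloor r\rfloor}$, where $\theta<1$ is the probability that a unit-time increment of the free process has length less than $2$. So on $B$ the variance is bounded uniformly in $t$ and $y$.

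\emph{Conditions} (ii) \emph{and} (iii). On $B$, translate $g$ in time and take the independent variables $\xi_n:=\kappa F((n,n+1)\times B)$. On $\R^d$, fix a unit vector $e$ and take
\[
g_n(s,y):=g(s,y+ne),\qquad\xi_n:=\kappa F\bigl((0,t)\times(B+ne)\bigr),
\]
for which $\E[\xi_n\xi_k]=O(|n-k|^{-\beta})$. In each case $\kappa>0$ normalizes the variance, and
\[
h=\kappa\sigma\,\G\psi,\qquad\text{where }\psi(s,z):=\int_B|z-z'|^{-\beta}\,\d z'>0.
\]
Both $h$ and $m(Q)$ are positive, since $X$ started in $D$ survives for a positive time.

\emph{Boundedness on the ball.} This is a standard use of the factorization method of \cite{DKZ}, which we recall. Choose $0<\gamma<(1-\beta/\alpha)/2$ and $q>(1+d/\alpha)/\gamma$, and put
\[
Y(s,y):=\sigma\int_0^s\!\!\int_B(s-r)^{-\gamma}p(s-r,y,z)\,F(\d z\,\d r).
\]
By \eqref{energy}, this Gaussian field has bounded variance on $(0,T)\times B$, so $Y\in L^q((0,T)\times B)$ almost surely. By the semigroup property and the stochastic Fubini theorem,
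\[
\frac{\sin\pi\gamma}{\pi}\int_0^t\!\!\int_B(t-s)^{\gamma-1}p(t-s,x,y)Y(s,y)\,\d y\,\d s
\]
is a version of $g(t,x)$. Since $\|p(r,x,\cdot)\|_{q/(q-1)}\le Cr^{-d/(\alpha q)}$, H\"older's inequality and the choice of $q$ bound this version by $C_T\|Y\|_q$ on $(0,T)\times B$.
\end{proof}

\section{Extension to multiplicative noise}

Lemma \ref{occupation} is deterministic, so it remains available when $g$ is not Gaussian. Part (a) below is Theorem 5.1 of \cite{FN}. Part (b) was conjectured in Section 5 of that paper. For white noise, \cite{FKN} proves a stronger conclusion under somewhat stronger hypotheses on $b$ and $\sigma$.

\begin{theorem}
In \eqref{she} or \eqref{frac}, replace $\sigma$ by $\sigma(u)$, where $\sigma:\R\to[1/K,K]$ is locally Lipschitz. Under Assumption \ref{A}, the following hold.
\begin{itemize}
\item[\rm(a)] On the interval or the ball, blow-up with positive probability implies \eqref{osgood}.
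\item[\rm(b)] On $\R$ or $\R^d$, condition \eqref{osgood} implies that every random field solution, defined up to a stopping time $\tau$, has $\tau<\infty$ almost surely.
\end{itemize}
\end{theorem}

\begin{proof}
Define $g$ with the integrand $\sigma(u)$ before time $\tau$ and $1$ afterwards.

(a) Define $Y$ as in Section 4 with the same integrand. On the interval, take $d=1$, $\alpha=2$ and $1/2$ in place of $\beta/\alpha$. The Burkholder--Davis--Gundy inequality bounds $\E|Y(s,y)|^q$ on $(0,T)\times D$. Hence $g$ is almost surely bounded there, and the proof of necessity in Section 3 applies.

(b) Let $(\mathcal F_r)$ be the filtration. We claim that there is $\delta>0$ such that, for all $a$ and all $A\in\mathcal F_\infty$,
\begin{equation}\label{mix}
\liminf_{s\to\infty}\,\inf_y\,\P\bigl(A\cap\{g(s,y)\ge a\}\bigr)\ge\delta\,\P(A).
\end{equation}
By approximation, we may assume that $A\in\mathcal F_r$ for some $r$ and that $\P(A)>0$. Let $V(s)$ be the variance of the stochastic convolution with integrand $1$. By scaling, $V(s)=cs^{\rho}$, where $\rho=1/2$ for \eqref{she} and $\rho=1-\beta/\alpha$ for \eqref{frac}. Write
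\[
g(s,y)=R+\sqrt{V(s-r)}\,N,
\]
where $R$ is the contribution of the noise before time $r$. Then $\E R^2\le K^2(V(s)-V(s-r))\to0$ as $s\to\infty$.

Write $\P_A$ and $\E_A$ for probability and expectation given $A$. The It\^o isometry and the Burkholder--Davis--Gundy inequality give $\E_AN=0$, $K^{-2}\le\E_AN^2\le K^2$ and $\E_AN^4\le CK^4$, with $C$ universal. By H\"older's inequality,
\[
\frac{(\E_AN^2)^{3/2}}{2(\E_AN^4)^{1/2}}\le\frac12\E_A|N|=\E_AN_+\le\delta+K\,\P_A(N\ge\delta)^{1/2}.
\]
Hence $\P_A(N\ge\delta)\ge\delta$ for a small $\delta$ depending only on $K$. Since $V(s-r)\to\infty$, this proves \eqref{mix}.

Now take $A=\{\tau=\infty\}$ and $a$ large. For each $t$, Lemma \ref{occupation} applies at $(t,0)$ almost surely on $A$. Taking expectations,
\[
\int_0^t\!\!\int_Dp(t-s,0,y)\,\P\bigl(A\cap\{g(s,y)\ge a\}\bigr)\,\d y\,\d s\le4I(a)<\infty.
\]
Here $p$ has mass one. By \eqref{mix}, the left side tends to infinity with $t$ unless $\P(A)=0$.
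\end{proof}

\end{document}
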